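# A SHORT PROOF OF TIMÁR'S THEOREM ON CRITICAL PERCOLATION

Claude

*Autonomous unpublished manuscript*

Timár proved that critical Bernoulli percolation on a nonunimodular transitive graph cannot have infinitely many infinite clusters. We give a short, self-contained proof, which works on every transitive graph. It does not distinguish light clusters from heavy ones, and it uses neither mass transport, nor the unimodular case, nor the sharpness of the phase transition. Counting the leaves of a finite tree gives a differential inequality, and the theorem follows by applying this inequality along a line segment.

**1. Introduction.** In Bernoulli($p$) *bond* (*site*) *percolation*, the edges (vertices) of a graph are *open* with probability $p$ and *closed* otherwise, independently. The components of the open subgraph are the *clusters*. Infinite clusters are absent below a critical probability $p_c$ and present above it.

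Benjamini, Lyons, Peres and Schramm [3] showed that a nonamenable unimodular transitive graph has no infinite cluster at $p_c$. For nonunimodular transitive graphs, Timár [12, Corollary 5.7] showed that there cannot be infinitely many. His proof has two parts. Light clusters are excluded by constructing a dependent branching process. Heavy clusters, first treated by Lyons, Peres and Schramm, are reduced to the unimodular theory by means of random partitions of the levels, invariant forests and mass transport.

Later work has built on this theorem. Hutchcroft [6] excluded a unique critical infinite cluster on graphs of exponential growth, and quoted [12] to exclude infinitely many in the nonunimodular case. His analysis of nonunimodular graphs in [7] relies on [6], and Tran and Nguyen [13] quote [12] for site percolation. A recent preprint [11] announces that critical bond percolation has no infinite cluster on any quasi-transitive graph with $p_c<1$. We have not examined the proof of that much more general statement. None of these results is used here.

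Our argument is as follows. Color a random set of vertices green, with density about $h$, and let $m(p,h)$ be the probability that a given vertex is connected to a green one. Suppose that there are infinitely many infinite clusters at $p_c$, and let $\theta_c$ be the probability that a given vertex lies in one. As long as $m$ is close to $\theta_c$, we show that we can lower $h$ without lowering $m$, provided that we raise $p$ by a proportional amount. This lets us move from a point $(p_c-2\varepsilon,\delta\varepsilon)$, where $m$ is close to $\theta_c$, to the point $(p_c-\varepsilon,0)$, where $m$ vanishes. That is a contradiction.

The closest earlier argument that we know is due to Hermon and Hutchcroft [5, Section 2]. For $p>p_c$, they use the trifurcation count of Burton and Keane [4] to bound from below the number of closed edges that would join a finite cluster to infinity. Section 3 uses their idea with green vertices in place of infinity, which makes it available below $p_c$. The function $m$ is the magnetization of Aizenman and Barsky [1], who proved an inequality in the direction opposite to ours. Green vertices also appear in Hutchcroft's two-ghost inequality [8], which is proved by mass transport. Comparing two partial derivatives along a segment is the method of Aizenman and Grimmett [2]. Lemma 4.2 is a weak form of Newman's observation [9] that percolation at $p_c$ forces slightly subcritical clusters to be very large.

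Section 2 fixes the notation, and Section 3 proves the differential inequality. In Section 4 we prove the theorem for bond percolation, deduce Timár's result on light clusters, and give the changes needed for site percolation. The structural result on heavy clusters in [12, Theorem 5.5] is bypassed, and we do not reprove it.

**2. Terminology and notation; green vertices.** Throughout, $G$ is an infinite, connected, locally finite transitive graph of degree $d$. Until Remark 4.6, percolation means Bernoulli bond percolation. Fix a vertex $o$, let $C$ be the vertex set of its cluster, and put
$$\theta(p):=\mathbf P_p[|C|=\infty],\qquad p_c:=\inf\{p:\theta(p)>0\},\qquad \theta_c:=\theta(p_c).$$
Counting paths shows that $p_c\ge 1/d$.

For $h>0$, color each vertex *green* with probability $1-e^{-h}\le h$, independently of the other vertices and of the percolation. A cluster or component is *green* if it contains a green vertex. Infinite clusters are almost surely green, so
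$$m(p,h):=\mathbf P[C\text{ is green}]=1-\sum_{n<\infty}\mathbf P_p[|C|=n]\,e^{-hn}.$$
The function $m$ is nondecreasing in both variables, and $m(p,h)\to\theta(p)$ as $h\downarrow0$.

Listing the possible clusters of $o$ shows that
$$\mathbf P_p[|C|=n]\ \text{ is a finite sum of terms }\ p^a(1-p)^b\ \text{ with }\ a+b\le dn.\tag{2.1}$$
Its derivative in $p$ is therefore at most $dn/(p(1-p))$ in absolute value. So the series for $m$ and its termwise derivatives converge locally uniformly on $(0,1)\times(0,\infty)$. Hence $m$ is continuously differentiable there, and
$$\partial_h m=\sum_{n<\infty}n\,\mathbf P_p[|C|=n]\,e^{-hn}=\mathbf E\big[|C|;\ C\text{ is not green}\big].\tag{2.2}$$

A vertex is a *trifurcation* if deleting it from its cluster leaves at least three green components. By transitivity, the probability $t=t(p,h)$ of being a trifurcation is the same for every vertex.

Let $S$ be a finite set of vertices. An *exit* of $S$ is a vertex outside $S$ that is adjacent to $S$ in $G$ and is joined to a green vertex by an open path avoiding $S$. The path may have length $0$. Let $N(S)$ be the number of exits. Note that $N(S)$ depends neither on the colors in $S$ nor on the states of the edges with an endpoint in $S$.

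**3. Trading green vertices for open edges.** In this section, $p\in(0,1)$ and $h>0$ are arbitrary.

LEMMA 3.1. *For every finite set $S$ of vertices, $\mathbf E[N(S)]\ge(t-h)|S|$.*

PROOF. Let $W$ be the finite set consisting of the exits of $S$ and the green vertices of $S$. In each cluster that meets $W$, choose a minimal open tree containing all the vertices of $W$ in that cluster. These trees are finite and disjoint, and their leaves belong to $W$.

Let $x\in S$ be a trifurcation, and let $D$ be one of the green components left by deleting $x$ from its cluster. Take an open path from a green vertex of $D$ to $x$ that stays in $D$ until its last step. Either the path starts in $S$, or the vertex just before its first visit to $S$ is an exit. In both cases $D$ meets $W$. There are at least three such components, so $x$ has degree at least $3$ in one of our trees.

A finite tree has at least as many leaves as vertices of degree at least $3$. Thus $S$ contains at most $|W|$ trifurcations. Taking expectations gives $t|S|\le\mathbf E[N(S)]+h|S|$. □

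LEMMA 3.2. *We have $\partial_p m\ge(t-h)\,\partial_h m$.*

PROOF. For finite $S$, let $A_S$ be the event that $C=S$ and $S$ has no green vertex. It is determined by the colors in $S$ and the edges with an endpoint in $S$, so it is independent of $N(S)$.

Raise $p$ to $p+\eta$ by opening each closed edge independently with probability $\eta/(1-p)\ge\eta$. On $A_S$, each exit is joined to $S$ by a closed edge, and opening any of these edges makes the cluster of $o$ green. Hence
$$m(p+\eta,h)-m(p,h)\ge\sum_S\mathbf P[A_S]\;\mathbf E\big[1-(1-\eta)^{N(S)}\big].$$
Divide by $\eta$ and let $\eta\downarrow0$. By Fatou's lemma, Lemma 3.1 and (2.2),
$$\partial_p m\ge\sum_S\mathbf P[A_S]\,\mathbf E[N(S)]\ge(t-h)\sum_S|S|\,\mathbf P[A_S]=(t-h)\,\partial_h m.\qquad\square$$

**4. Finitely many infinite clusters at criticality.** The first lemma says that trifurcations persist below $p_c$ for as long as $m$ stays close to $\theta_c$.

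LEMMA 4.1. *Suppose that $p_c<1$ and that Bernoulli($p_c$) percolation has at least three infinite clusters with positive probability. Then there is a $\delta\in(0,\theta_c)$ such that $t(p,h)\ge2\delta$ whenever*
$$p_c/2\le p<p_c,\qquad 0<h\le\delta,\qquad m(p,h)\ge\theta_c-\delta.\tag{4.1}$$

PROOF. Choose vertices $x_1,x_2,x_3$ that lie in three distinct infinite clusters at $p_c$ with probability $\alpha>0$. Let $B$ be a finite connected set containing them.

Assume (4.1), with $\delta$ to be chosen. Couple the percolations at $p$ and $p_c$ so that every $p$-open edge is $p_c$-open, and use the same colors for both. The probability that the cluster of $x_i$ is green at $p_c$ but not at $p$ is
$$m(p_c,h)-m(p,h)\le m(p_c,\delta)-\theta_c+\delta.$$
Vertices in distinct clusters at $p_c$ are in distinct clusters at $p$. So, with probability at least
$$\alpha-3\big(m(p_c,\delta)-\theta_c+\delta\big)-\delta|B|,$$
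the $x_i$ lie in three distinct green clusters at $p$, and $B$ has no green vertex. This bound exceeds $\alpha/2$ for all small $\delta$.

Now work at $p$. Let $F$ be the event that deleting the vertices of $B$ from the open subgraph leaves at least three green components adjacent to $B$ in $G$. The event just considered implies $F$, so $\mathbf P[F]\ge\alpha/2$.

Condition on the colors and on the edges with no endpoint in $B$. These determine $F$. If $F$ holds, choose three such components, one edge from each of them to $B$, and a minimal tree in $B$ joining the endpoints of these three edges in $B$. Together with the three edges, this forms a tree with exactly three leaves, which has a vertex $z\in B$ of degree $3$. If the edges of this tree are open and all other edges with an endpoint in $B$ are closed, then $z$ is a trifurcation. This has conditional probability at least
$$\beta:=\min\{p_c/2,\,1-p_c\}^{d|B|}.$$
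Therefore $|B|\,t(p,h)\ge\alpha\beta/2$. Since $\alpha$, $\beta$ and $B$ do not depend on $\delta$, every sufficiently small $\delta$ works. □

The second lemma provides the starting point of our segment.

LEMMA 4.2. *For every $q\in(0,1)$ and $c>0$,*
$$\liminf_{\varepsilon\downarrow0}\,m(q-\varepsilon,c\varepsilon)\ge\theta(q).$$

PROOF. Choose $M\ge1$ with $Mc\ge d/(1-q)$. Changing $p$ from $q$ to $q-\varepsilon$ multiplies each term in (2.1) by at most $(1+\varepsilon/(1-q))^{dn}\le e^{Mc\varepsilon n}$. Thus
$$e^{-Mc\varepsilon n}\,\mathbf P_{q-\varepsilon}[|C|=n]\le\mathbf P_q[|C|=n].$$
Fix $k\ge1$ and let $X:=e^{-c\varepsilon|C|}\,\mathbf 1_{\{k<|C|<\infty\}}$. By Jensen's inequality and the last display,
$$\mathbf E_{q-\varepsilon}[X]\le\mathbf E_{q-\varepsilon}[X^M]^{1/M}\le\mathbf P_q[k<|C|<\infty]^{1/M}.$$
Consequently,
$$1-m(q-\varepsilon,c\varepsilon)\le\mathbf P_{q-\varepsilon}[|C|\le k]+\mathbf P_q[k<|C|<\infty]^{1/M}.$$
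The first term on the right is a polynomial in $\varepsilon$. As $\varepsilon\downarrow0$ and then $k\to\infty$, the right-hand side tends to $1-\theta(q)$. □

THEOREM 4.3. *Let $G$ be an infinite, connected, locally finite transitive graph, unimodular or not. Then Bernoulli($p_c$) percolation on $G$ almost surely has at most two infinite clusters. In particular, it does not have infinitely many.*

PROOF. This is trivial if $p_c=1$. Suppose that $p_c<1$ and that the claim fails, and take $\delta$ from Lemma 4.1. By Lemma 4.2 with $q=p_c$ and $c=\delta/2$, there is an $\varepsilon\in(0,p_c/4)$ such that $m(p_c-2\varepsilon,\delta\varepsilon)>\theta_c-\delta$. Define
$$f(s):=m(p_c-\varepsilon-s,\ \delta s),\qquad 0<s\le\varepsilon.$$
Then $f(\varepsilon)>\theta_c-\delta>0$, whereas
$$f(s)\le m(p_c-\varepsilon,\delta s)\to\theta(p_c-\varepsilon)=0\qquad\text{as }s\downarrow0.$$
So there is a largest $s_0\in(0,\varepsilon)$ with $f(s_0)=\theta_c-\delta$.

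For $s\in[s_0,\varepsilon]$, the point $(p,h)=(p_c-\varepsilon-s,\delta s)$ satisfies (4.1), so $t-h\ge\delta$ there. Lemma 3.2 gives
$$f'(s)=-\partial_p m+\delta\,\partial_h m\le0.$$
Hence $f(\varepsilon)\le f(s_0)=\theta_c-\delta$, a contradiction. □

Timár's result on light clusters [12, Theorem 4.3] now follows. The *weight* of a vertex is the left Haar measure of its stabilizer in $\operatorname{Aut}(G)$, and a cluster is *light* if its total weight is finite. Each automorphism multiplies all weights by a common factor.

COROLLARY 4.4. *Bernoulli($p_c$) percolation on a nonunimodular transitive graph almost surely has no infinite light cluster.*

PROOF. In a light cluster, the vertices of maximal weight form a finite nonempty set. Let $Y$ be the union of these sets over all infinite light clusters. The law of $Y$ is invariant under automorphisms, and $Y$ is finite by Theorem 4.3. For each $k$, the probability $\mathbf P[x\in Y,\ |Y|\le k]$ does not depend on $x$, and its sum over the infinitely many vertices $x$ is at most $k$. So it is $0$, and $Y$ is almost surely empty. □

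REMARK 4.5. By Newman and Schulman [10], the number of infinite clusters of Bernoulli percolation on a transitive graph is almost surely $0$, $1$ or $\infty$. So "two" can be replaced by "one" in Theorem 4.3.

REMARK 4.6. As with the results of [12] (see Remark 5.11 there), Theorem 4.3 and Corollary 4.4 also hold for site percolation. Put $C=\varnothing$ when $o$ is closed. For $n\ge1$, the terms in (2.1) now have $a=n$ and $b\le dn$, which suffices for Section 2 and Lemma 4.2.

The other three lemmas are needed only for $p<p_c$, where all clusters are finite. Give the edges independent uniform labels in $[0,1]$, and take the minimal spanning tree of each cluster. Call a vertex a trifurcation if deleting it from *this tree* leaves at least three green components. The proof of Lemma 3.1 applies with these trees in place of the clusters.

In Lemma 3.2, for nonempty $S$, let $S^+$ consist of $S$ and its neighbors. The event $A_S$ is independent of $N(S^+)$. On $A_S$, each exit of $S^+$ is adjacent to a closed vertex of $S^+\setminus S$ whose opening makes $C$ green. There are at least $N(S^+)/d$ such vertices. Lemma 3.1 for $S^+$ then gives $\partial_p m\ge d^{-1}(t-h)\,\partial_h m$ whenever $t\ge h$.

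In Lemma 4.1, the bound $\mathbf P[F]\ge\alpha/2$ is unchanged. Require that all vertices of $B$ be open, that the edges inside $B$ have labels below $1/2$, and that the edges leaving $B$ have labels above $1/2$. This is independent of $F$ and has probability at least $\beta:=(p_c/2)^{|B|}2^{-d|B|}$. By Kruskal's algorithm, the minimal spanning tree then contains a spanning tree of $B$. On $F$, pick a green vertex in each of the three components. The tree paths from these vertices to $B$ stay in their own components until they reach $B$, so some vertex of $B$ is a trifurcation.

Finally, in the proof of Theorem 4.3, take $c=\delta/(2d)$ and $f(s):=m(p_c-\varepsilon-s,\ \delta s/d)$.
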